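# A short proof of the Ikehata–Kawashita broken-path formula, for cavities of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikehata and Kawashita proved that one pair of boundary heat flux and temperature determines the length of the shortest broken path from an exterior point to an unknown cavity and back to the surface of the body. They asked for a simpler proof. We give one that consists of a weighted energy estimate and a comparison with one explicit function. It uses no layer potentials, kernel estimates or Laplace asymptotics. It also removes the hypotheses of strict convexity and non-degeneracy, and works for $C^1$ boundaries.

## 1. The result

Let $\Omega\subset\mathbb R^3$ be a bounded domain. Let $D\ne\emptyset$ be open, with $\overline D\subset\Omega$ and $G=\Omega\setminus\overline D$ connected. The unit normal $\nu$ points out of $\Omega$ on $\partial\Omega$, and out of $D$ on $\partial D$.

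Fix $T>0$, a point $p\notin\overline\Omega$, a bounded function $\rho$ on $\partial D$, and a possibly complex flux $f\in L^2(\partial\Omega\times(0,T))$. Write $B=\partial_\nu+\rho$. Let $u$ be the weak solution of
$$
u_t=\Delta u\ \text{ in } G\times(0,T),\qquad Bu=0\ \text{ on }\partial D,\qquad \partial_\nu u=f\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=0 .
$$
For $\sigma\in\mathbb R$ and $\tau>0$ put
$$
E_\sigma(x,z)=\frac{e^{-\sigma|x-z|}}{2\pi|x-z|},\qquad E=E_\tau(\cdot,p),\qquad g(y,\tau)=\int_0^Te^{-\tau^2t}f(y,t)\,dt .
$$
The *indicator function* is
$$
I(\tau)=\int_0^T\!\!\int_{\partial\Omega}e^{-\tau^2t}\,(u\,\partial_\nu E-fE)\,dS\,dt .
$$
Finally, put
$$
L(x,y)=|p-x|+|x-y|,\qquad l=\min_{\partial D\times\partial\Omega}L,\qquad \gamma(x,z)=\nu_x\cdot\frac{z-x}{|z-x|}\quad(x\in\partial D).
$$
A pair $(x,y)\in\partial D\times\partial\Omega$ is *minimizing* if $L(x,y)=l$.

### Previous results

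**Theorem A** (Ikehata–Kawashita [1, Theorem 1.1]). *Let $\partial\Omega$ and $\partial D$ be $C^{2,\alpha}$ and $\rho\in C^{0,\alpha}(\partial D)$, where $0<\alpha\le1$. Suppose that, for some $\mu\in\mathbb R$,*
$$
0<\inf_{y\in\partial\Omega}\liminf_{\tau\to\infty}\tau^\mu\operatorname{Re}g(y,\tau),\qquad \limsup_{\tau\to\infty}\tau^\mu\|g(\cdot,\tau)\|_{C^{0,\alpha}(\partial\Omega)}<\infty. \tag{1}
$$
*Suppose also that:*

- (I.1) *$\partial D$ is strictly convex;*
- (I.2) *no minimizing pair has $\gamma(x,p)=0$;*
- (I.3) *no minimizing pair has $\gamma(x,p)<0<\gamma(x,y)$;*
- (I.4) *every minimizing pair is a non-degenerate critical point of $L$ on $\partial D\times\partial\Omega$.*

*Then $\tau^{-1}\log|I(\tau)|\to-l$ as $\tau\to\infty$.*

The proof in [1] constructs the Laplace-transformed solution by layer potentials, finds the asymptotics of the resulting amplitudes, and applies Laplace's method. It depends on estimates for iterated kernels on strictly convex surfaces, which are the subject of a separate fifty-page paper [2]. The authors ask for a simpler proof in [1, §1.3].

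Kawashita [3] later removed (I.4) and allowed finitely many strictly convex $C^2$ cavities, as well as certain complex $\tau$. His proof uses the same representation and kernel estimates, and he notes that such estimates seem hard to obtain for arbitrary $\partial D$. I know of no proof of Theorem A that avoids them.

### What is new

**Theorem 1.** *Let $\partial\Omega$ and $\partial D$ be $C^1$, and let $\rho\in L^\infty(\partial D)$ be real. Assume* (I.2) *and* (I.3). *Assume that there are $m,m'>0$ and $\mu\in\mathbb R$ such that, for all large $\tau$,*
$$
m\le\tau^\mu\operatorname{Re}g\le\tau^\mu|g|\le m'\quad\text{a.e. on }\partial\Omega. \tag{2}
$$
*Then there are $c,C>0$ such that, for all large $\tau$,*
$$
c\,\tau^{-3}e^{-\tau l}\le\tau^\mu\operatorname{Re}I(\tau)\le\tau^\mu|I(\tau)|\le C\,\tau\,e^{-\tau l}. \tag{3}
$$
*In particular, $\tau^{-1}\log|I(\tau)|=-l+O(\tau^{-1}\log\tau)$. If the boundaries are $C^{2,\alpha}$, the same holds for complex $\rho\in L^\infty(\partial D)$.*

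Theorem 1 contains Theorem A, because (1) implies (2). Indeed, under (1) the functions $\tau^\mu g(\cdot,\tau)$ are uniformly bounded and equicontinuous for large $\tau$. The pointwise lower bound, applied on a sufficiently fine finite net in $\partial\Omega$, therefore gives a uniform lower bound.

Section 2 is the whole proof for real $\rho$. Since [1] does not state explicitly that $\rho$ is real, the appendix treats complex $\rho$ too. No result of [1–3] is used. We do not compute the leading coefficient of $I(\tau)$, which [1, Theorem 2.1] obtains on the way to Theorem A, and we do not consider complex $\tau$.

**The idea.** Up to a negligible error, $\tau^\mu I$ equals $\int_{\partial D}w\,BE$, where $w$ solves an elliptic problem and is nonnegative for real data. The factor $BE$ is positive near the reflection points, and the rest of $\partial D$ contributes exponentially less. So there is no cancellation, and a crude lower bound for $w$ suffices. We get this bound from a barrier that is a decaying spherical wave minus a growing one. The barrier is positive essentially in a spheroid, which meets $\partial D$ only near reflection points. There both waves contribute with the right sign to the Robin condition.

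**Credit.** The reflection law in Lemma 2 and the reduction (9) appear in [1] and are reproved here. Lemma 3 uses Agmon's exponential weights [4]. Obtaining distances from solutions of $\Delta w=\tau^2w$ by comparison goes back to Varadhan [5]. Ikehata [6], following Lax and Phillips, used the maximum principle to extract a broken-path length for a sound-soft obstacle. His argument is a reflection that depends on the Dirichlet condition.

## 2. Proof of Theorem 1

Throughout, $\tau$ is large and $c,C$ are positive constants independent of $\tau$. Differentiation gives
$$
\nabla_xE_\sigma(x,z)=\Big(\sigma+\frac1{|x-z|}\Big)\frac{z-x}{|z-x|}\,E_\sigma(x,z). \tag{4}
$$
Hence, uniformly for $x\in\partial D$, $z\notin\Omega$ and $\sigma\in\mathbb R$,
$$
BE_\sigma(x,z)=\big(\sigma\gamma(x,z)+O(1)\big)E_\sigma(x,z). \tag{5}
$$

### 2.1. Geometry

**Lemma 2.** *There is $\delta>0$ such that $\gamma(x,p)>\delta$ and $\gamma(x,y)>\delta$ for all $(x,y)\in\partial D\times\partial\Omega$ with $L(x,y)<l+\delta$.*

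*Proof.* By compactness, it suffices to show that both numbers are positive when $(x,y)$ is minimizing. Let $\xi$ and $\eta$ be the unit vectors from $x$ towards $p$ and $y$.

The point $x$ minimizes $L(\cdot,y)$ over all of $\overline D$. Indeed, for $z\in D$ the segment $[p,z]$ contains some $z'\in\partial D$, and $L(z,y)\ge L(z',y)\ge l$. Therefore
$$
\xi+\eta=-\nabla_xL(x,y)=k\nu_x\qquad\text{for some }k\ge0 .
$$
If $k>0$, then $|\xi|=|\eta|$ gives $\xi\cdot\nu_x=\eta\cdot\nu_x=k/2>0$, as required.

If $k=0$, then $x\in[p,y]$. Let $x'$ be the point of $[p,y]\cap\overline D$ closest to $y$. Then $x'\in\partial D$ and $L(x',y)=|p-y|=l$, so $(x',y)$ is minimizing. Since $(x',y]$ misses $D$, we have $-\gamma(x',p)=\gamma(x',y)\ge0$. This contradicts (I.2) or (I.3). ∎

### 2.2. Reduction to an elliptic problem

In this subsection the data may be complex. On $H^1=H^1(G)$ define the symmetric bilinear form
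$$
a(\psi,\phi)=\int_G(\nabla\psi\cdot\nabla\phi+\tau^2\psi\phi)-\int_{\partial D}\rho\,\psi\phi .
$$
We use the standard trace inequality $\|\phi\|_{L^2(\partial G)}^2\le C\|\phi\|_{H^1}\|\phi\|_{L^2(G)}$. It bounds $\tau^{1/4}\|\phi\|^2_{L^2(\partial D)}$ by $\frac12\|\phi\|_{H^1}^2+C\tau^{1/2}\|\phi\|_{L^2(G)}^2$, so
$$
\int_G\big(|\nabla\phi|^2+\tau|\phi|^2\big)-\tau^{1/4}\int_{\partial D}|\phi|^2\ \ge\ \tfrac12\|\phi\|_{H^1}^2 . \tag{6}
$$
Since $|\rho|\le\tau^{1/4}$, the form is coercive: $\operatorname{Re}a(\phi,\bar\phi)\ge\frac12\|\phi\|^2_{H^1}$. Put $h=\tau^\mu g$. By the Lax–Milgram lemma there is a unique $w\in H^1$ with
$$
a(w,\phi)=\int_{\partial\Omega}h\phi\qquad(\phi\in H^1). \tag{7}
$$
If $v$ is smooth near $\overline G$ and $\Delta v=\tau^2v$ there, Green's formula gives
$$
a(v,\phi)=\int_{\partial\Omega}\phi\,\partial_\nu v-\int_{\partial D}\phi\,Bv\qquad(\phi\in H^1). \tag{8}
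$$

By definition, the weak solution has $u\in L^2(0,T;H^1)$ and $u_t\in L^2(0,T;(H^1)')$, hence $u\in C([0,T];L^2(G))$. It satisfies
$$
\langle u_t,\phi\rangle+\int_G\nabla u\cdot\nabla\phi-\int_{\partial D}\rho u\phi=\int_{\partial\Omega}f\phi .
$$
Multiply by $e^{-\tau^2t}$ and integrate in $t$. For $\hat u=\int_0^Te^{-\tau^2t}u\,dt$ this gives
$$
a(\hat u,\phi)=\int_{\partial\Omega}g\phi-e^{-\tau^2T}\int_Gu(\cdot,T)\phi .
$$
By coercivity, $\|\tau^\mu\hat u-w\|_{H^1}\le C\tau^\mu e^{-\tau^2T}$.

Now $I=\int_{\partial\Omega}(\hat u\,\partial_\nu E-gE)$, and $|\partial_\nu E|\le C$ on $\partial\Omega$. Computing $a(w,E)=a(E,w)$ from (7) and from (8) shows that $\int_{\partial\Omega}(w\,\partial_\nu E-hE)=\int_{\partial D}w\,BE$. Thus
$$
\tau^\mu I(\tau)=\int_{\partial D}w\,BE+O(\tau^\mu e^{-\tau^2T}). \tag{9}
$$
The error term is negligible in (3).

For the rest of Section 2, $\rho$ is real. Then $BE$ is real, and $\operatorname{Re}w$, $\operatorname{Im}w$ solve (7) with data $\operatorname{Re}h$, $\operatorname{Im}h$. So **we may assume that $h$ and $w$ are real**, provided that the upper bound uses only $|h|\le m'$. For the lower bound we may also use $h\ge m$.

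### 2.3. The upper bound

Put
$$
d(x)=\operatorname{dist}(x,\partial\Omega),\qquad \Gamma=\{x\in\partial D:\ |p-x|+d(x)<l+\delta\}.
$$

**Lemma 3.** *If $|h|\le m'$, then*
$$
\int_{\partial D}E|w|\le Ce^{-\tau l},\qquad \int_{\partial D\setminus\Gamma}E|w|\le Ce^{-\tau(l+\delta)} .
$$

*Proof.* Let $s=\tau-1$ and $W=e^{sd}w$. Since $d$ is Lipschitz with $|\nabla d|\le1$,
$$
\nabla w\cdot\nabla(e^{2sd}w)=(\nabla W-sW\nabla d)\cdot(\nabla W+sW\nabla d)\ge|\nabla W|^2-s^2W^2 .
$$
We have $\tau^2-s^2\ge\tau$, and $d=0$ on $\partial\Omega$. So (6) and (7) give
$$
\tfrac12\|W\|_{H^1}^2\le a(w,e^{2sd}w)=\int_{\partial\Omega}hW\le C\|W\|_{H^1}.
$$
Hence $\|e^{\tau d}w\|_{L^2(\partial D)}=\|e^dW\|_{L^2(\partial D)}\le C$. On $\partial D$,
$$
E|w|\le Ce^{-\tau(|p-x|+d(x))}\,|e^{\tau d}w| .
$$
Finally, $|p-x|+d(x)$ is at least $l$ on $\partial D$ and at least $l+\delta$ on $\partial D\setminus\Gamma$. ∎

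### 2.4. The lower bound

**Lemma 4** (comparison). *Let $h\ge0$. Then $w\ge0$. Moreover, $w\ge v$ for every real solution $v$ of $\Delta v=\tau^2v$, smooth near $\overline G$, such that*
$$
\partial_\nu v\le h\ \text{ on }\partial\Omega\cap\{v>0\},\qquad Bv\ge0\ \text{ on }\partial D\cap\{v>0\}.
$$

*Proof.* Put $\phi=\max(v-w,0)\in H^1$. By (7) and (8),
$$
\tfrac12\|\phi\|_{H^1}^2\le a(\phi,\phi)=a(v-w,\phi)=\int_{\partial\Omega}\phi\,(\partial_\nu v-h)-\int_{\partial D}\phi\,Bv .
$$
For $v=0$ the right side is $\le0$, so $w\ge0$. For general $v$, it follows that the trace of $\phi$ vanishes wherever $v\le0$. The right side is then again $\le0$, so $\phi=0$. ∎

**Lemma 5.** *If $h\ge m$, then $\displaystyle\int_{\partial D}Ew\ge c\,\tau^{-4}e^{-\tau l}$.*

*Proof.* Fix a minimizing pair $(x_0,y_0)$ and put $q=y_0+\tau^{-1}\nu_{y_0}$. Since $\partial\Omega$ is $C^1$, we have $\operatorname{dist}(q,\Omega)\ge1/(2\tau)$. Define
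$$
v=P-Q,\qquad P=E_\tau(\cdot,q),\qquad Q=\tau^{-1}e^{-\tau l}E_{-\tau}(\cdot,p).
$$
Then $\Delta v=\tau^2v$ near $\overline\Omega$. We check the two boundary inequalities.

*On $\partial\Omega\cap\{v>0\}$* we have $0<Q<P\le\tau/\pi$. By (4),
$$
|\nabla v|\le3\tau P+\tau Q\le2\tau^2 .
$$

*On $\partial D$* we have
$$
\frac QP=\frac1\tau\,\frac{|x-q|}{|x-p|}\,e^{\tau(L(x,q)-l)} .
$$
Since $|L(x,q)-L(x,y_0)|\le1/\tau$, it follows that
$$
\frac c\tau\,e^{\tau(L(x,y_0)-l)}\le\frac QP\le\frac C\tau\,e^{\tau(L(x,y_0)-l)} . \tag{10}
$$
So $v(x)>0$ forces $L(x,y_0)<l+\delta$. At such points Lemma 2 gives $\gamma(x,p)>\delta$ and, since $q\to y_0$, also $\gamma(x,q)>\delta/2$. By (5), $BP\ge0\ge BQ$ there. Hence $Bv\ge0$ on $\partial D\cap\{v>0\}$.

Lemma 4, applied to $mv/(2\tau^2)$, now gives
$$
w\ge\frac m{2\tau^2}\,v .
$$
Consider the patch $\{x\in\partial D:|x-x_0|<1/\tau\}$, whose area is at least $c\tau^{-2}$. On it $L(x,y_0)\le l+2/\tau$, so $v\ge P/2$ by (10). Also $EP\ge ce^{-\tau L(x,q)}$ and $L(x,q)\le l+3/\tau$. Hence $Ew\ge c\tau^{-2}e^{-\tau l}$ on the patch. Since $Ew\ge0$ on all of $\partial D$, the lemma follows. ∎

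### 2.5. Conclusion

By (5), $|BE|\le C\tau E$ on $\partial D$. So Lemma 3 gives
$$
\Big|\int_{\partial D}w\,BE\Big|\le C\tau e^{-\tau l}.
$$

For $x\in\Gamma$, apply Lemma 2 with $y$ a point of $\partial\Omega$ nearest to $x$. It gives $\gamma(x,p)>\delta$, so $BE\ge\frac\delta2\tau E$ on $\Gamma$ by (5). If $h\ge m$, then $w\ge0$, and therefore
$$
\int_{\partial D}w\,BE\ \ge\ \frac{\delta\tau}2\int_{\partial D}Ew-C\tau\int_{\partial D\setminus\Gamma}Ew\ \ge\ \frac{\delta\tau}4\int_{\partial D}Ew\ \ge\ c\,\tau^{-3}e^{-\tau l}. \tag{11}
$$
The last two steps use Lemmas 3 and 5. Together with (9), these bounds prove (3) for real $\rho$. ∎

## Appendix. Complex Robin coefficients

Let the boundaries be $C^{2,\alpha}$, where we may take $\alpha<1$. Let $\rho$ be complex with $|\rho|\le M$, where $M>0$. We show that replacing $\rho$ by $0$ changes the integral in (9) only by a factor $1+o(1)$.

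Put $\Lambda=\tau^{1/4}$ and $\theta=M/\Lambda\in(0,1)$. For a constant $\lambda\in[0,\Lambda]$, let $z_\lambda$ solve (7) with $\rho=\lambda$ and $h=1$. Put $J_\lambda=\int_{\partial D}Ez_\lambda$.

The proofs of Lemmas 3 and 4 used only that the Robin coefficient is real and bounded by $\tau^{1/4}$. Hence $z_\lambda\ge0$ and $J_\lambda\le Ce^{-\tau l}$, uniformly in $\lambda$. Lemma 5 gives $J_0\ge c\tau^{-4}e^{-\tau l}$.

**Step 1: $J_M\le(1+o(1))J_0$.** We use Schauder's theorem for the Robin problem [7, §6.7]. On a bounded $C^{2,\alpha}$ domain, the equation $\Delta z=\tau^2z$ with $C^{1,\alpha}$ Robin coefficient and boundary data has a $C^{2,\alpha}$ solution whenever the homogeneous problem has only the zero solution. Here the coefficient and data are locally constant, and coercivity gives uniqueness. So $z_\lambda\in C^2(\overline G)$. The strong maximum principle and Hopf's lemma then give $z_\lambda>0$ on $\overline G$.

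A geometric mean of positive solutions is a supersolution, as is classical. Explicitly, $Z=z_0^{1-\theta}z_\Lambda^\theta$ satisfies
$$
\Delta Z=\Big(\tau^2-\theta(1-\theta)\big|\nabla\log(z_\Lambda/z_0)\big|^2\Big)Z\le\tau^2Z\quad\text{in }G,
$$
$$
\partial_\nu Z+MZ=0\ \text{ on }\partial D,\qquad \partial_\nu Z=Z\Big(\frac{1-\theta}{z_0}+\frac\theta{z_\Lambda}\Big)\ge1\ \text{ on }\partial\Omega .
$$
The last inequality is the weighted arithmetic–geometric mean inequality. Testing with $\max(z_M-Z,0)$, as in Lemma 4, gives $z_M\le Z$. By Hölder's inequality,
$$
J_M\le J_0^{1-\theta}J_\Lambda^\theta\le(C\tau^4)^\theta J_0=(1+o(1))J_0 .
$$

**Step 2: comparison with $\rho=0$.** Let $a_0$ be the form with $\rho=0$, and let $w_0$ solve (7) with $a_0$ in place of $a$. Apply the positivity in Lemma 4 to the data $\operatorname{Re}h-m$ and $m'-\operatorname{Re}(e^{it}h)$, $t\in\mathbb Q$. This gives
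$$
mz_0\le\operatorname{Re}w_0\le|w_0|\le m'z_0 .
$$

For $k\in L^2(\partial D)$, let $Kk$ be the trace on $\partial D$ of the solution $\zeta$ of $a_0(\zeta,\phi)=\int_{\partial D}k\phi$ for all $\phi\in H^1$. By (6), $\|K\|\le1/\Lambda$ on $L^2(\partial D)$. Testing with the negative part of $\zeta$ shows that $K$ preserves positivity, so $|Kk|\le K|k|$.

On $\partial D$ we have $w=w_0+K(\rho w)$ and $z_M=z_0+MKz_M$. Both Neumann series converge, because $M\|K\|\le\theta<1$. Therefore
$$
|w-w_0|\le\sum_{n\ge1}(MK)^n|w_0|\le m'\sum_{n\ge1}(MK)^nz_0=m'(z_M-z_0).
$$
By Step 1, $\int_{\partial D}E|w-w_0|=o(J_0)$. Since $|BE|\le C\tau E$ and $\int_{\partial D}|\rho Ew_0|\le CJ_0$, we obtain
$$
\int_{\partial D}w\,BE=\int_{\partial D}w_0\,\partial_\nu E+o(\tau J_0).
$$
The integral on the right has modulus at most $C\tau J_0$. By (11), applied to $\operatorname{Re}w_0$ with $\rho=0$, its real part is at least $\frac14\delta m\tau J_0$. Now (3) follows from (9) and the bounds $c\tau^{-4}e^{-\tau l}\le J_0\le Ce^{-\tau l}$. ∎
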